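\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\scrip}{\scri^{+}}
\newcommand{\scrim}{\scri^{-}}
\newcommand{\mcM}{\mathscr{M}}
\newcommand{\mcD}{\mathscr{D}}
\newcommand{\mcU}{\mathscr{U}}
\newcommand{\mcE}{\mathscr{E}}
\newcommand{\hyp}{\mathscr{S}}
\newcommand{\tM}{\widetilde{\mcM}}
\newcommand{\tD}{\widetilde{\mcD}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\doc}{\langle\langle\scri\rangle\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Area}{\mathrm{Area}}
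\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Topological censorship from the area theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a topological censorship theorem for spacetimes with a null conformal boundary, with no hypothesis on the way past and future null infinity are joined. In particular, the condition on outgoing null geodesics in the theorem of Chru\'sciel and Galloway is superfluous whenever $\scrip$ has a compact cut. The proof combines the area theorem with an isoperimetric inequality, and also applies to spacetimes without a conformal completion.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to the topological censorship principle of Friedman, Schleich and Witt~\cite{FSW}, signals sent from and received at infinity cannot pass through handles when the null energy condition holds. In the form given to it in~\cite{G95}, it says that the domain of outer communications of an asymptotically flat spacetime is simply connected. The classical argument takes place in the universal cover, where a large sphere near one copy of $\scrim$ looks trapped from the other copies of $\scrip$. When Scri is null, this argument meets two difficulties:

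\begin{enumerate}
\item The future of the sphere might contain a whole copy of $\scrip$, cf.~\cite{GW,Kras}. This is excluded by extending global hyperbolicity to $\scrip$. Example~\ref{Ewall} below shows that some such hypothesis is necessary.

\item Only the ingoing null normals of the sphere are known to converge. The outgoing ones head for spatial infinity, about which a conformal completion at null infinity says nothing, and they might emerge at the wrong copy of $\scrip$.
\end{enumerate}

Chru\'sciel and Galloway~\cite{CG} handle the second point by assuming that the outgoing geodesics stay in a simply connected neighborhood of Scri. They offer two substitutes for this assumption, and leave open whether it can be removed. Elsewhere the difficulty is avoided by working with a timelike boundary~\cite{G96,GSWW,GL}, or with asymptotic estimates that are uniform in time~\cite{CGS}. For an initial data version see~\cite{EGP}.

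We show here that the assumption can be removed as soon as $\scrip$ has a compact cut. This includes the standard case $\scrip\approx S^2\times\R$ of~\cite{FSW}. The fundamental group of the cut then surjects onto that of the domain of outer communications, whatever its topology, and almost nothing needs to be assumed about $\scrim$ (Theorem~\ref{Tmain}). The assumption can also be removed when global hyperbolicity extends to $\scrim$ (Corollary~\ref{Cmain}). We do not know whether it can be removed when both conditions fail. Theorem~\ref{Tends} is a version which needs neither a conformal boundary nor estimates on the asymptotic ends that are uniform in time.

Our proof makes no use of trapped spheres. Suppose that a point in the future of $\scrim$ can signal to two copies $\scrip_0$ and $\scrip_1$ of $\scrip$. Then arbitrarily large spacelike cubes, lying near $\scrim$, are in the past of a fixed cut of each copy. We slice such a cube by the boundaries of the pasts of the cuts of $\scrip_1$. The light rays through a slice must leave the past of the fixed cut of $\scrip_0$, and two applications of the area theorem bound the area of the slice by a constant which does not depend on the cube. But a large cube cannot be swept out by surfaces of bounded area.

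The covering space reduction is that of~\cite{FSW,G95,GSWW,CGS}, and the monotonicity of area is Hawking's~\cite{Hawking} (see~\cite{CDGH} for non-smooth horizons). Comparing areas along null hypersurfaces, and across their intersections, is a familiar device in holography~\cite{Wall,MPS}. The statement about cubes is an elementary case of the waist inequalities, cf.~\cite{Gromov}. To our knowledge these tools have not been combined before to prove topological censorship.

\section{Reminders}

Spacetimes are smooth, time-oriented, and of dimension $n+1\ge3$. The null energy condition (NEC) is the requirement that $\Ric(X,X)\ge0$ for all null vectors $X$.

A \emph{conformal completion} of $(\mcM,g)$ consists of a manifold with boundary $\tM$, with interior $\mcM$, and a smooth function $\Omega$ on $\tM$. The function $\Omega$ is positive on $\mcM$ and has a simple zero on $\scri:=\partial\tM$, and $\tg:=\Omega^2g$ extends to a smooth Lorentzian metric on $\tM$. We always take $\scri$ to be null. It then splits into a part $\scrip$ where future-directed timelike curves end, and a part $\scrim$ where they begin. We write
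\[
 \mcD:=I^-(\scrip)\cap\mcM\,,\qquad \tD:=\mcD\cup\scrip\,,\qquad
 \doc:=I^+(\scrim)\cap\mcD\,,
\]
the last set being the domain of outer communications. The time-dual of $\tD$ is denoted by $\tD^-$. A \emph{cut} of $\scrip$ is an $(n-1)$-dimensional spacelike submanifold of $\scrip$ which meets each generator exactly once.

A spacetime with boundary is called \emph{globally hyperbolic} if it is strongly causal and if $J^+(K)\cap J^-(K')$ is compact for all compact sets $K$, $K'$. This is the usual notion when the boundary is empty, and it is the form in which the hypothesis is used in~\cite{CG}. By the limit curve theorem it implies:
\begin{equation}\label{limit}
\parbox{0.84\textwidth}{every sequence of causal curves with end points in a fixed compact set has a subsequence which converges uniformly, after reparameterisation, to a (possibly constant) causal curve.}
\end{equation}
We will repeatedly use the following fact \cite[Theorem~10.51]{ON}, where $S$ is a spacelike submanifold:
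\begin{equation}\label{deform}
\parbox{0.84\textwidth}{a causal curve from a point $x\notin I^-(S)$ to $S$ is a null geodesic, orthogonal to $S$, with no focal point of $S$ strictly between its end points.}
\end{equation}
This remains true when $S$ lies in a null or spacelike future boundary. Indeed, the metric can be extended slightly across such a boundary, and a future-directed causal curve which has crossed it cannot return. For the same reason chronological futures and pasts remain open.

By $\Area$ we mean $(n-1)$-dimensional Hausdorff measure within a spacelike hypersurface. We also need the area formula \cite[3.2.5]{Fed}: if $p:W\to C$ is a smooth map between manifolds of equal dimension, $W_0\subset W$ is a Borel set, and $\nu$ is a non-negative Borel density on $C$, then
\begin{equation}\label{areaformula}
 \int_{W_0}p^*\nu=\int_C\#\big(W_0\cap p^{-1}(c)\big)\,\nu\,.
\end{equation}

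The result to be improved is \cite[Theorem~3.1]{CG}:

\begin{Theorem}[Chru\'sciel, Galloway]\label{TCG}
Consider a globally hyperbolic spacetime satisfying the NEC, with a conformal completion for which $\scrip$ and $\scrim$ are connected and $\tD$ is globally hyperbolic. Then $\doc$ is simply connected, provided that:
\begin{enumerate}
\item[(A)] $\scri$ has a simply connected neighborhood $\mcU$;
\item[(B)] a neighborhood of $\scrim$ is foliated by acausal hypersurfaces $\hyp_\tau$, smooth and spacelike up to the boundary, and for each $\tau$ the sets $S_{\tau,\varepsilon}:=\hyp_\tau\cap\{\Omega=\varepsilon\}$ are non-empty compact connected submanifolds for all small $\varepsilon\ge0$;
\item[(C)] for each $\tau$ and all small $\varepsilon>0$, those future-directed null geodesics orthogonal to $S_{\tau,\varepsilon}$ along which $\Omega$ initially decreases remain in $\mcU$.
\end{enumerate}
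\end{Theorem}

The proof in~\cite{CG} lifts $\mcU$ to the universal cover of $\doc\cup\scri$. Thus it is understood in (A) that $\mcU\subset\doc\cup\scri$, and we read (A) in this way. In \cite[Proposition~3.6]{CG} hypothesis (C) is traded either for a condition on the level sets of $\Omega$, or for global hyperbolicity of $\tD^-$ together with the requirement that certain domains of dependence lie in $\mcU$.

\section{The theorem}

Our main result is the following:

\begin{Theorem}\label{Tmain}
Let $(\mcM,g)$ have a conformal completion such that $\tD$ is globally hyperbolic, and let the NEC hold on $\doc$. Assume that
\begin{enumerate}
\item[(i)] $\scrip$ has a compact cut $C$ which is contained in $I^+(\scrim)$;
\item[(ii)] through each point of $\scrim$ there passes a piece of spacelike hypersurface whose intersection with $\mcM$ is acausal.
\end{enumerate}
Then each component $N$ of the manifold with boundary $\tD\cap I^+(\scrim)$, whose interior is $\doc$, contains exactly one component of $C$, and the homomorphism
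\[
 \pi_1(C\cap N)\longrightarrow\pi_1(N)
\]
induced by inclusion is surjective. In particular, if $C$ is connected and simply connected, then so is $\doc$.
\end{Theorem}

\begin{Corollary}\label{Cmain}
Hypothesis \textup{(C)} can be omitted from Theorem~\ref{TCG} if either $\scrip$ has a compact cut, or $\tD^-$ is globally hyperbolic.
\end{Corollary}

\begin{Remark}
Hypothesis (ii) holds whenever $\tM$ is strongly causal at $\scrim$. We do not require $\scrim$ to be connected or to have compact cuts, nor $\mcM$ to be globally hyperbolic. The proof only uses continuity of $\tg$ at $\scrim$.
\end{Remark}

\begin{Remark}\label{Ranec}
The NEC can be replaced by the condition that
\[
 \limsup_{T\to\infty}\int_0^T\Ric(\gamma',\gamma')\,d\lambda\ge0
\]
for all affinely parameterised null geodesics $\gamma:[0,\infty)\to\doc$ which end on $\scrip$. See the proof of Lemma~\ref{Lfronts}.
\end{Remark}

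\subsection{Wide pasts}

The role of $\scrim$ is to provide large spacelike regions, in the following sense:

\begin{Definition}\label{Dwide}
A \emph{box} is an acausal hypersurface $Q$, given as the image of an embedding $\phi$ of a product $(0,L_1)\times\dots\times(0,L_n)$ such that $\phi^*g$ is at least as large as the Euclidean metric. Its \emph{width} is
\[
 w(Q):=\frac{L_1\cdots L_n}{4\,(L_1+\dots+L_n)}\,.
\]
A point $x$ has a \emph{wide past} if there are boxes of arbitrarily large width whose points can be joined to $x$ by a continuous family of future-directed timelike curves.
\end{Definition}

If $x$ has a wide past, then so does every point of $I^+(x)$. So does every lift of $x$ to a covering spacetime: boxes are contractible, so they lift together with the families of curves, and the lifted boxes are again acausal.

\begin{Lemma}\label{Lwaist}
Every continuous function $f$ on a box $Q$ has a level set of area at least $w(Q)$.
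\end{Lemma}

\begin{proof}
As $\phi^{-1}$ does not increase distances, we may assume that $Q$ is Euclidean. Let $V=L_1\cdots L_n$. Choose $a$ so that both $\{f\le a\}$ and $\{f\ge a\}$ have volume at least $V/2$, and set $Z=f^{-1}(a)$.

Join $\xi\in\{f\le a\}$ to $\eta\in\{f\ge a\}$ by changing one coordinate at a time. This path meets $Z$. Hence for some $i$ the point $(\eta_1,\dots,\eta_{i-1},\xi_{i+1},\dots,\xi_n)$ belongs to the projection $Z_i$ of $Z$ along the $i$-th axis. For given $i$, the pairs $(\xi,\eta)\in Q\times Q$ with this property form a set of measure $VL_i\,\Area(Z_i)$. Since $\Area(Z_i)\le\Area(Z)$, we obtain
\[
 V^2/4\le V\,(L_1+\dots+L_n)\,\Area(Z)\,.\qedhere
\]
\end{proof}

\begin{Lemma}\label{Lwide}
Under hypothesis \textup{(ii)}, every point of the spacetime $(\doc,g)$ has a wide past.
\end{Lemma}

\begin{proof}
Let $x\in\doc$, and consider a timelike curve from a point $p\in\scrim$ to $x$. Use coordinates near $p$ ranging over a half-ball. Take a point $x'\ne p$ on the curve, so close to $p$ that the coordinate segment from $p$ to $x'$ is timelike. The segments to $x'$ from all points of a small neighborhood $O$ of $p$ are then timelike too. Shrinking $O$, we can assume that $O\cap\mcM\subset I^+(\scrim)$, so that the segments starting in $O\cap\mcM$ lie in $\doc$. It thus suffices to find boxes of arbitrarily large width in $O\cap\mcM$.

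The spacelike hypersurface through $p$ given by (ii) is transverse to the null hypersurface $\scrim$. It therefore has coordinates $(y,z)$ centered at $p$, with $y\in\R^{n-1}$ and $z=\Omega$. Near $p$ the metric induced by $g$ is bounded below by $a^2z^{-2}(|dy|^2+dz^2)$, for some constant $a>0$. Given $L$, set
\[
 y=\frac{\epsilon}{a}\,(\xi_1,\dots,\xi_{n-1})\,,\qquad z=\epsilon\,e^{-\xi_n/a}\,,\qquad \xi\in(0,L)^n\,.
\]
For small $\epsilon$ the image lies in $O$. As $z\le\epsilon$, the pull-back of $g$ is at least $|d\xi|^2$. We obtain a box of width $L^{n-1}/4n$.
\end{proof}

\subsection{The area bound}\label{ssarea}

We now place ourselves in the setting of Theorem~\ref{Tmain}, fix a component $N$, and write $C$ for $C\cap N$. Being an open future subset of $\tD$, the manifold $N$ is globally hyperbolic. Each of its interior points lies in the past of its boundary $B$.

The set $B$ meets a generator of $\scrip$ in an interval, if at all, and has $C$ as a cut. The flow of a complete future-directed vector field tangent to the generators identifies $B$ with $C\times\R$. We denote the second coordinate by $u$.

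Let $\hat N$ be a connected covering of $N$, with the lifted structures. Its boundary is $\hat B=\hat C\times\R$, where $\hat C$ covers $C$. Suppose that
\[
 \hat C=C^0\sqcup C^1\,,
\]
where $C^0$ is a \emph{compact} component, and $C^1$ is the union of all the other components. For $i=0,1$ and $u\in\R$ we define subsets of $\hat N$ by
\begin{gather*}
 B^i_u:=C^i\times(-\infty,u]\,,\qquad P^i_u:=I^-(B^i_u)\,,\qquad F^i_u:=J^-(B^i_u)\,,\\
 H^i_u:=F^i_u\setminus\big(P^i_u\cup\hat B\big)\,.
\end{gather*}

Let $\ell$ be a smooth future-directed null normal field of $C^i\times\{u\}$, transverse to $\hat B$. Using the exponential map of $\tg$, set
\[
 \Phi(c,s):=\exp\big(s\,\ell(c)\big)\,,\qquad c\in C^i\,,\quad s\le0\,,
\]
wherever this is defined. By the Gauss lemma, $\partial_s$ lies in the kernel of $\Phi^*g$. Hence for $s<0$ the formula
\[
 \mu(c,s):=\sqrt{\det g(\partial_a\Phi,\partial_b\Phi)}\;|dc^1\cdots dc^{n-1}|
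\]
defines a density on $C^i$ at $c$, and the area element of any graph $s=\sigma(c)$ is $\mu(c,\sigma(c))$. The density $\mu$ vanishes precisely at the focal points. Where it is positive, the image of $d\Phi$ is the null hyperplane $(\partial_s\Phi)^\perp$.

\begin{Lemma}\label{Lfronts}
For $i=0,1$ and $u\in\R$ the following holds.
\begin{enumerate}
\item[(a)] The set $F^i_u$ is closed, $F^i_u\cap\hat B=B^i_u$, and $J^+(K)\cap B^i_u$ is compact for every compact set $K$.
\item[(b)] Every causal curve from a point of $H^i_u$ to $B^i_u$ is, up to parameterisation, of the form $\Phi(c,\cdot)|_{[s_0,0]}$, and lies in $H^i_u$ except for its last point.
\item[(c)] If $\Phi(c,s_0)\in H^i_u$, then $\mu(c,\cdot)$ is non-decreasing on $[s_0,0)$ and positive on $(s_0,0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) In $N$, the closed set $C\times(-\infty,u]$ lies in the causal past of the compact set $C\times\{u\}$. It therefore meets the causal future of any compact set in a compact set.

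Consider a sequence of causal curves in $\hat N$ starting in a compact set and ending on $B^i_u$. By what has just been said, \eqref{limit} applies to their projections. Pass to a subsequence for which the projections converge uniformly and the starting points converge. The curves themselves then converge to a causal curve ending on $B^i_u$. This proves the first and the third assertion. The second holds because a future-directed causal curve starting on $\hat B$ follows a generator.

(b) Let $\gamma$ be a causal curve from $x\in H^i_u$ to a point $q\in B^i_u$. As $x\notin P^i_u$, no point of $\gamma$ is in $P^i_u$. By \eqref{deform}, $\gamma$ is a null geodesic orthogonal to $C^i\times\{u(q)\}$. It starts in the interior, so it is not a generator of $\hat B$. It therefore meets $\hat B$ only at $q$, and transversally. If we had $u(q)<u$, we could prolong $\gamma$ along a generator and obtain a broken causal curve from $x$ to $B^i_u$, which has just been excluded. Hence $u(q)=u$, and $\gamma$ arrives at $q$ in the direction of $\ell$.

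(c) By \eqref{deform} there are no focal points on $(s_0,0)$, so $\mu>0$ there. Let $\lambda$ be a $g$-affine parameter, and let $\theta=d\log\mu/d\lambda$ be the expansion. The density $\Omega^{n-1}\mu$ is smooth and positive at $s=0$, where $\Omega$ has a simple zero. Thus $\theta>0$ for all $s$ close to $0$. The Raychaudhuri equation gives
\[
 \theta(\lambda_0)\ge\theta(\lambda_1)+\int_{\lambda_0}^{\lambda_1}\Ric(\gamma',\gamma')\,d\lambda
 \qquad\text{for }\lambda_0<\lambda_1\,.
\]
Letting $\lambda_1\to\infty$, which corresponds to $s\to0$, we find $\theta(\lambda_0)\ge0$. This works both under the NEC and under the condition of Remark~\ref{Ranec}.
\end{proof}

The next proposition is the key step. Its proof uses nothing about $\hat N$ beyond Lemma~\ref{Lfronts}.

\begin{Proposition}\label{Pbound}
For every $u_0\in\R$ there is a constant $A<\infty$ such that all boxes $Q\subset P^0_{u_0}\cap P^1_{u_0}$ satisfy $w(Q)\le A$.
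\end{Proposition}

\begin{proof}
Let $\Phi^0$ and $\mu^0$ be associated with $C^0\times\{u_0\}$. This set is compact, and by Lemma~\ref{Lfronts}(a) it is disjoint from the closed set $F^1_{u_0}$. We can therefore choose $\delta>0$ so that $\Phi^0$ is defined on $C^0\times[-\delta,0]$ and
\begin{equation}\label{delta}
 \Phi^0\big(C^0\times[-\delta,0]\big)\cap F^1_{u_0}=\emptyset\,.
\end{equation}
Set
\[
 A:=\int_{C^0}\mu^0(\cdot,-\delta)\,.
\]
We claim that
\begin{equation}\label{claim}
 \Area(Q\cap H^1_u)\le A\qquad\text{for all }u\le u_0\,.
\end{equation}

Fix $u\le u_0$, and let $\Phi$ and $\mu$ be associated with $C^1\times\{u\}$. Since $Q$ is spacelike and acausal, each geodesic $\Phi(c,\cdot)$ meets it at most once, and transversally. The parameter $\sigma(c)$ of the intersection point is thus a smooth function on an open subset of $C^1$. Let $E$ be the Borel set of those $c$ for which $\Phi(c,\sigma(c))\in H^1_u$. By Lemma~\ref{Lfronts}(b) every point of $Q\cap H^1_u$ is of this form, so that
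\begin{equation}\label{first}
 \Area(Q\cap H^1_u)\le\int_E\mu(c,\sigma(c))\,.
\end{equation}

We follow these geodesics until they leave $P^0_{u_0}$. Set
\[
 W:=\big\{(c,s,c',s'):\ s,s'<0\,,\ \ \Phi(c,s)=\Phi^0(c',s')\,,\ \ \mu(c,s)>0\big\}\,,
\]
with projections $\pr:W\to C^1$ and $\pr^0:W\to C^0$. At a point of $W$ the geodesics $\Phi(c,\cdot)$ and $\Phi^0(c',\cdot)$ have different directions, because they end on different components of $\hat B$. Two such null vectors are not orthogonal, so $\partial_{s'}\Phi^0$ is not in the image $(\partial_s\Phi)^\perp$ of $d\Phi$. Hence $\Phi$ and $\Phi^0$ are transverse, and $W$ is a smooth manifold of dimension $n-1$. The metric $g$ can be pulled back to $W$ by either map, with the same result. Taking area elements, we get
\begin{equation}\label{equal}
 \pr^*\big(\mu(c,s)\big)=(\pr^0)^*\big(\mu^0(c',s')\big)\qquad\text{on }W\,.
\end{equation}

Let $W_0$ be the set of all $(c,s,c',s')$ such that
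\[
 c\in E\,,\qquad \sigma(c)<s<0\,,\qquad \Phi(c,s)=\Phi^0(c',s')\in H^0_{u_0}\,.
\]
By Lemma~\ref{Lfronts}(c) this is a Borel subset of $W$. It has the following properties.

\begin{enumerate}
\item \emph{$\pr$ maps $W_0$ onto $E$.} For $c\in E$ the geodesic $\Phi(c,\cdot)|_{[\sigma(c),0]}$ starts in the open set $P^0_{u_0}$ and ends outside the closed set $F^0_{u_0}$. Its first point outside $P^0_{u_0}$ therefore lies in $H^0_{u_0}$. By Lemma~\ref{Lfronts}(b) that point is of the form $\Phi^0(c',s')$.

\item \emph{$\pr^0$ is injective on $W_0$.} For elements of $W_0$ the point $\Phi(c,s)$ lies in $H^1_u$. Now, the geodesic $\Phi^0(c',\cdot)$ meets $H^1_u$ at most once. Otherwise we could follow it from one intersection point to a later one, and continue to $B^1_u$ along a causal curve. By Lemma~\ref{Lfronts}(b) the result would be an unbroken geodesic, so $\Phi^0(c',\cdot)$ would end on $B^1_u$, which it does not. Thus $c'$ determines $s'$, and with it the point $y=\Phi^0(c',s')$.

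Next, suppose that $y=\Phi(c_1,s_1)=\Phi(c_2,s_2)$, with $c_1\in E$ and $s_1>\sigma(c_1)$. Follow the first geodesic from $Q$ to $y$, and the second from $y$ onwards. By Lemma~\ref{Lfronts}(b) this curve is unbroken, whence $(c_1,s_1)=(c_2,s_2)$.

\item \emph{On $W_0$ we have $\mu(c,\sigma(c))\le\mu(c,s)$ and $\mu^0(c',s')\le\mu^0(c',-\delta)$.} Indeed, $\Phi^0(c',s')\in H^1_u\subset F^1_{u_0}$, so $s'<-\delta$ by \eqref{delta}. Both inequalities now follow from Lemma~\ref{Lfronts}(c).
\end{enumerate}

Using these properties together with \eqref{areaformula} and \eqref{equal}, we obtain
\begin{align*}
 \int_E\mu(c,\sigma(c))
 &\le\int_{W_0}\pr^*\big(\mu(c,\sigma(c))\big)
 \le\int_{W_0}\pr^*\big(\mu(c,s)\big)\\
 &=\int_{W_0}(\pr^0)^*\big(\mu^0(c',s')\big)
 \le\int_{W_0}(\pr^0)^*\big(\mu^0(c',-\delta)\big)\le A\,.
\end{align*}
In view of \eqref{first}, this proves \eqref{claim}.

It remains to show that the sets $Q\cap H^1_u$ are the level sets of a continuous function. For $x\in Q$ let
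\[
 f(x):=\min\big\{u(q):\ q\in J^+(x)\cap(C^1\times\R)\big\}\,.
\]
The minimum exists by Lemma~\ref{Lfronts}(a), and $f\le u_0$. The set $\{f\le u\}=Q\cap F^1_u$ is closed in $Q$.

We claim that $\{f<u\}$ equals the open set $Q\cap P^1_u$. If $f(x)<u$, then $x$ lies in $F^1_u$ but, by Lemma~\ref{Lfronts}(b), not in $H^1_u$. Conversely, if the open set $I^+(x)$ meets $B^1_u$, then it contains a point of $C^1\times(-\infty,u)$.

Thus $f$ is continuous, and $f^{-1}(u)=Q\cap H^1_u$. Lemma~\ref{Lwaist} and \eqref{claim} give $w(Q)\le A$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We keep the notation of Section~\ref{ssarea}. The boundary of $N$ is not empty, so we can choose a component $C_*$ of $C$. Let $\hat N$ be the covering associated with the image of $\pi_1(C_*)$ in $\pi_1(N)$. The inclusion of $C_*$ lifts, so $\hat C$ has a component $C^0$ which projects diffeomorphically onto $C_*$. In particular $C^0$ is compact. Set $C^1=\hat C\setminus C^0$.

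Suppose that $C^1\ne\emptyset$. Then $I^-(C^0\times\R)$ and $I^-(C^1\times\R)$ are non-empty open sets which cover the interior of $\hat N$. That interior is connected, so they have a point $x$ in common. For $u_0$ large enough we have $x\in P^0_{u_0}\cap P^1_{u_0}$, and therefore
\[
 I^-(x)\subset P^0_{u_0}\cap P^1_{u_0}\,.
\]
But $x$ is a lift of a point of $\doc$, so it has a wide past by Lemma~\ref{Lwide}. This contradicts Proposition~\ref{Pbound}.

Hence $\hat C=C^0$. This means that $C=C_*$ and that the covering has a single sheet, so $\pi_1(C_*)\to\pi_1(N)$ is surjective. The last assertion follows because a manifold with boundary is homotopy equivalent to its interior.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cmain}]
As $\mcU\subset\doc\cup\scri$ is a neighborhood of $\scri$, we have $\scri^\pm\subset I^\pm(\scri^\mp)$, and $\doc\cup\scri$ is a manifold with boundary with interior $\doc$.

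Suppose first that $\scrip$ has a compact cut $C$, which is then connected. Hypothesis (B) implies (ii), so $\doc\cup\scri$ is connected and $\pi_1(C)\to\pi_1(\doc\cup\scri)$ is surjective by Theorem~\ref{Tmain}. This map factors through $\pi_1(\mcU)=0$, and the result follows.

Suppose next that $\tD^-$ is globally hyperbolic. Choose $\tau$ so that $\hyp_\tau$ meets $\scrim$. The compact spacelike submanifold $S_{\tau,0}\subset\scrim$ is acausal, so it meets each generator at most once. The union of the generators which meet it is open by transversality and closed by \eqref{limit}, hence it is all of $\scrim$. Thus $S_{\tau,0}$ is a compact cut of $\scrim$. Strong causality of $\tD$ gives the time-dual of (ii). We conclude as before, using the time-dual of Theorem~\ref{Tmain}.
\end{proof}

\section{Doing without Scri}

The argument does not depend on the existence of a smooth conformal boundary. The role of $\scrip$ can be played by the far region of a single spacelike hypersurface.

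\begin{Definition}
An \emph{expanding end} is an acausal spacelike hypersurface $\mcE\approx C\times\R$, where $C$ is a compact connected manifold and $r$ denotes the coordinate on $\R$, such that:
\begin{enumerate}
\item the set $J^+(K)\cap\{r\ge r_0\}$ is compact for every compact set $K$ and every $r_0$;
\item each level set of $r$ has non-negative expansion along the future-directed null normal which points towards increasing $r$.
\end{enumerate}
\end{Definition}

The first condition holds if the sets $\{r\ge r_0\}$ are closed subsets of a Cauchy surface. The second holds far enough out in an asymptotically flat end, also in the Kaluza--Klein sense (cf.~\cite[Section~4]{CGS}).

\begin{Theorem}\label{Tends}
Let $(\mcM,g)$ be a globally hyperbolic spacetime which satisfies the NEC, and in which every point has a wide past. Then for every expanding end $\mcE$ the homomorphism $\pi_1(\mcE)\to\pi_1(J^-(\mcE))$ is surjective.

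In particular, if $\mcM$ is an increasing union of sets $I^-(\mcE_k)$, where the $\mcE_k$ are simply connected expanding ends, then $\mcM$ is simply connected.
\end{Theorem}

\begin{proof}
By \eqref{deform} and acausality, $N:=J^-(\mcE)$ is a connected manifold with boundary $B=\mcE$ and interior $I^-(\mcE)$. It is a past set in $\mcM$. Hence it is globally hyperbolic, and each of its interior points has a wide past within $N$. We use the notation of Section~\ref{ssarea}, with $\tg=g$ and $u=-r$, and with $\ell$ the null normal which points towards increasing $r$. Let us check that Lemma~\ref{Lfronts} still holds.

The proof of (a) is unchanged, except that its first paragraph is now a hypothesis, and that causal curves starting on $\hat B$ are constant.

For (b), let $\gamma$ be a causal curve from $x\in H^i_u$ to $q\in B^i_u$. As before, it avoids $P^i_u$ and is a null geodesic orthogonal to $C^i\times\{u(q)\}$. A spacelike hypersurface has no null normals, so \eqref{deform} applied to $C^i\times(-\infty,u)$ shows that $u(q)=u$. If $\gamma$ arrived along the null normal which points towards decreasing $r$, its points just before $q$ would lie in the chronological past of $C^i\times(-\infty,u)$, hence in $P^i_u$. So $\gamma$ arrives in the direction of $\ell$.

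For (c), we have $\theta\ge0$ at $s=0$ by hypothesis, and $\theta$ is non-increasing by the Raychaudhuri equation and the NEC.

Consequently Proposition~\ref{Pbound} holds, and surjectivity follows exactly as in the proof of Theorem~\ref{Tmain}. The second statement holds because every loop in $\mcM$ lies in one of the simply connected sets $I^-(\mcE_k)$.
\end{proof}

\begin{Remark}
The ends $\mcE_k$ need not satisfy any estimates which are uniform in $k$, and wide pasts require no control of derivatives of the metric. For example, suppose that $\mcM$ contains a region $(-\infty,t_0)\times\Gamma$, with $\Gamma\subset\R^n$ a half-space, in which the level sets of $t$ are acausal and $g$ is sufficiently close to the Minkowski metric in the uniform norm. Then all points in the future of this region have wide pasts: take large cubes at very early times, and join them to a given point of the region by straight segments.
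\end{Remark}

\section{Two examples}

We finish by showing that the two hypotheses made at $\scrip$ in Theorem~\ref{Tmain} cannot be dropped. We assume that $n\ge3$.

\begin{Example}\label{Ewall}
\emph{Global hyperbolicity of $\tD$ cannot be replaced by that of $\mcM$.} The example is a quotient of a thickened version of the domain wall of~\cite{Vil,IS}.

Let $\tg$ be the product metric on $\R\times S^n$. Let $z$ be the height function on the unit sphere $S^n$, and $d\in[0,\pi/2]$ the distance to the nearer pole. Choose a smooth even convex function $\psi$ with $\psi(s)=|s|$ for $|s|\ge1$. Set
\[
 G(a,b)=\begin{cases} a+a\,\psi(b/a)\,, & a>0\,,\\ a+|b|\,, & a\le0\,,\end{cases}
 \qquad\qquad \Omega=G(\cos t,z)\,.
\]
The function $G$ is positively homogeneous of degree one. It is smooth, with non-negative Hessian, near each point of $\{G\ge0\}\setminus\{0\}$.

On $\mcM':=\{|t|<\pi-d\}$ we have $\Omega>0$, and we set $g=\Omega^{-2}\tg$. The slice $\{t=0\}$ is a Cauchy surface. Along a null geodesic $\gamma$ of $\tg$ parameterised by $t$, the vector $X=(\cos t,z)$ satisfies $\ddot X=-X$. Therefore
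\[
 \Ric_g(\dot\gamma,\dot\gamma)=(n-1)\,\frac{\ddot\Omega+\Omega}{\Omega}
 =\frac{n-1}{\Omega}\,\mathrm{Hess}\,G(\dot X,\dot X)\ge0\,,
\]
so the NEC holds. The null hypersurfaces $\{\pm t=\pi-d\,,\ 0<d<\pi/2\}$ form a conformal boundary.

Let $\mcM$ be the quotient of $\mcM'$ by the antipodal map of $S^n$. It is globally hyperbolic, $\scri^\pm\approx S^{n-1}\times\R$, and (i) and (ii) hold. Every point lies on a timelike curve from $\scrim$ to $\scrip$. Thus $\doc=\mcM\approx\R\times\R P^n$, which is not simply connected.
\end{Example}

\begin{Example}
\emph{The cut must be compact.} Let $\mcM$ be the quotient of the region $\{|x|>|t|\}$ of Minkowski spacetime by $x\mapsto-x$. Attach to it all of its past null infinity, but only those generators of its future null infinity which correspond to a small open disc of directions. Then $\scrip$ has a contractible cut, and all the hypotheses of Theorem~\ref{Tmain} hold except for compactness of that cut.

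The domain of outer communications is a past subset of $\mcM$ which contains $\{t<0\}$. It therefore retracts, along the $t$-lines, onto $\{t=-|x|/2\}\approx\R\times\R P^{n-1}$, and is not simply connected.
\end{Example}

\end{document}
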